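# Phenomenology of $\alpha_s$ in the infrared: quark-hadron duality at the elastic limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Large-$x$ resummation makes the proton structure function sensitive to the strong coupling at low scales, and Bloom–Gilman duality has been used to fit a frozen value of that coupling. The fit needs parton distributions, assumes the shape of the coupling, and leaves its value at zero momentum open. We remove these limitations by extending duality to all moments of $F_2$. Agreement within any fixed factor then excludes freezing. Exact agreement in the limit of high moments determines the whole coupling from the elastic form factors, through an explicit inversion formula. If this is imposed down to the real-photon point, the proton radius gives an optimal lower bound on the maximum of the coupling, $\sup\alpha/\pi\ge0.96$ for central input. We also define the corresponding effective charge from measured moments, prove without assuming duality that it vanishes in the infrared, and relate it to the Bjorken sum rule charge at four loops.

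## 1. Introduction

Many definitions of the QCD coupling approach a nonzero constant at low momentum [1]. The charge defined by the Bjorken sum rule tends to $\alpha_{g_1}/\pi=1$, and the process-independent charge to $0.97(4)$ [2]. It is therefore common to freeze the coupling whenever a calculation runs into the infrared. Deep inelastic scattering at large $x$ can test this practice. There the argument of the coupling is set by the mass of the final state [3], and Bloom–Gilman duality [4] relates the partonic calculation to data at low mass.

Courtoy and Liuti [5,6] turned this observation into an extraction. They absorbed dynamical higher twists into a coupling frozen below an adjustable scale, and matched the integral of $F_2$ over $1.2<W^2<4\ \mathrm{GeV}^2$. They found $0.13\le\alpha_s/\pi\le0.18$, with a transition near $1\ \mathrm{GeV}^2$. The result relies on parton distribution functions (PDFs) at large $x$ and on the assumed shape. Ref. [6] leaves open both the value at zero momentum and the translation to an observable-based scheme.

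The closest theoretical work is that of Grunberg and of Gardi and Grunberg [7]. They identified the all-order coupling of the large-$x$ kernel, related the virtual terms to the *quark* form factor, and studied a perturbative infrared fixed point. On the experimental side, duality has now been tested up to $Q^2\approx10\ \mathrm{GeV}^2$, again against a PDF set [8].

We use the *hadronic* spectrum to determine the coupling. The connection between elastic and inelastic scattering is old [4,9,10], and elastic dominance of the moments at low $Q^2$ or high order is well known [11,12]. Expressing power corrections through integrals of a coupling follows Ref. [13], and effective charges are due to Grunberg [14]. To our knowledge, the consequences drawn here are new: the exclusion of freezing, the sum rule (9) and its inversion (12), the bound (16), and the properties (21) and (25) of the observable charge.

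Our duality requirement is stronger than that of Refs. [5,6], and we say at each step how much of it is used. All numbers are evaluations of the displayed formulas on published input.

## 2. Quark-Hadron Duality for High Moments

In the one-photon approximation, the proton structure function is

$$
F_2^{\rm exp}=E(Q^2)\,\delta(1-x)+F_2^{\rm inel},\qquad E=\frac{G_E^2+\tau G_M^2}{1+\tau},\qquad \tau=\frac{Q^2}{4m_p^2}. \tag{1}
$$

The inelastic part is non-negative. It ends at the pion threshold $x_\pi=Q^2/(Q^2+\Delta)$, where $\Delta=(m_p+m_\pi)^2-m_p^2=0.27\ \mathrm{GeV}^2$. For $N\ge2$, the moments $M_N=\int_0^1dx\,x^{N-2}F_2$ therefore obey

$$
0\le M_N^{\rm exp}-E\le x_\pi^{N-2}M_2^{\rm exp},\qquad\text{so that}\qquad \lim_{N\to\infty}M_N^{\rm exp}=E. \tag{2}
$$

We measure duality by the ratios

$$
R_N(Q^2)=\frac{M_N^{\rm exp}}{M_N^{\rm th}},\qquad \delta_N=\ln\frac{R_N(Q_2^2)}{R_N(Q_1^2)},\qquad Q_1^2<Q_2^2. \tag{3}
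$$

We write $\ell=\ln Q^2$, $D=\partial/\partial\ell$, $L=\ln(Q_2^2/Q_1^2)$, $a=\alpha/\pi$ and $C_F=4/3$.

As in Refs. [5,6], the theory is the non-singlet one with large-$x$ resummation (LxR). In the coefficient function, $a(Q^2)\ln[(1-z)/z]$ is replaced by the integral of $a(k^2)$ over $\ln k^2$, from $Q^2$ to $Q^2(1-z)/z$. We exponentiate this term in moment space. On applying $D$, the contribution of the limit $Q^2$ cancels the leading-order evolution of the PDFs. What remains is the equation of Ref. [3],

$$
\begin{aligned}
D\ln M_N^{\rm th}&=\frac{C_F}{2}\int_0^1dz\,(z^{N-1}-1)\frac{1+z^2}{1-z}\;a\!\left(Q^2\frac{1-z}{z}\right)\\
&=-\frac{C_F}{2}\int_0^\infty\frac{dk^2}{k^2}\,a(k^2)\,(z+z^3)(1-z^{N-1}),\qquad z=\frac{Q^2}{Q^2+k^2}.
\end{aligned}\tag{4}
$$

The working hypothesis is that non-perturbative effects on the evolution are carried by the single function $a(k^2)\ge0$. Its shape is free, and delta functions are allowed. We ask only that Eq. (4) converge, which means $\int dk^2\,a/(Q^2+k^2)^2<\infty$. The PDFs enter only as the initial condition and cancel in $\delta_N$.

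For $a\equiv1$, the right-hand side of Eq. (4) is $-g_N$, where

$$
g_N=C_F\left[\psi(N+1)+\gamma_E-\frac34-\frac1{2N(N+1)}\right]=C_F\ln N+O(1). \tag{5}
$$

We have kept the elastic peak and made no separate target mass correction (TMC). Both choices are forced if duality is to hold for all $N$.

To see this, recall that correcting for the target mass amounts to using Nachtmann moments. Their weight is $\xi^{N+1}x^{-3}w_N$, with $\xi=2x/(1+r)$, $r^2=1+4m_p^2x^2/Q^2$ and

$$
w_N=1+\frac{2N+1}{N+2}(r-1)+\frac{N}{N+3}(r-1)^2,\qquad 1\le w_N\le r^2 .
$$

The $N$th root of the $N$th moment of a positive measure tends to the upper end $X$ of its support, and the bounded factor $w_N$ does not change this limit. Without the elastic peak, $X=x_\pi$. With TMCs, $X=\xi(1)$ or $X=\xi(x_\pi)$, depending on whether the peak is kept. In all three cases $X$ increases strictly with $Q^2$. The theoretical moments cannot increase with $Q^2$, so

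$$
\delta_N\ge N\ln\frac{X(Q_2^2)}{X(Q_1^2)}+o(N)\longrightarrow\infty. \tag{6}
$$

For TMCs this is the known threshold problem [10,15], and Eq. (6) shows that no choice of $a\ge0$ repairs it. From here on we use the moments of Eq. (2), so the coupling also carries the target mass effects.

We now let $N\to\infty$, using Eq. (2) for the data and monotone convergence in Eq. (4):

$$
\delta_\infty=\ln\frac{E(Q_2^2)}{E(Q_1^2)}+\frac{C_F}{2}\int_{\ell_1}^{\ell_2}d\ell\int_0^\infty\frac{dk^2}{k^2}\,a(k^2)(z+z^3). \tag{7}
$$

Since $z\to1$ as $k^2\to0$, this limit is finite exactly when $a/k^2$ is integrable at the origin. This proves our first result.

*Suppose that, at two values of $Q^2$, the ratios $R_N$ stay between two positive constants for all $N$. Then $\int_0 dk^2\,a(k^2)/k^2<\infty$, whatever the PDFs. In particular, if the coupling has a limit at zero momentum, that limit is zero.*

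The rate at which a frozen coupling fails also follows. Let $a\to a_0>0$, and split the integral in Eq. (4) at a scale below which $|a-a_0|<\eta$. The upper part is bounded in $N$. By Eq. (5), the lower part differs from $-a_0g_N$ by at most $\eta g_N+O(1)$. As $\eta$ is arbitrary,

$$
\delta_N=C_F\,a_0\,L\,\ln N\,[1+o(1)]. \tag{8}
$$

Finally, we say that duality holds *at the elastic limit* on an interval of $Q^2$ if $\delta_\infty=0$ for every pair of points in it. By Eq. (7), this is equivalent to the sum rule

$$
\boxed{\ \lambda(Q^2)\equiv-\frac{d\ln E}{d\ln Q^2}=\frac{C_F}{2}\int_0^\infty\frac{dk^2}{k^2}\,a(k^2)\,(z+z^3)\ } \tag{9}
$$

It contains no PDF, no cutoff and no adjustable scale.

## 3. The Coupling Constant in the Infrared

Equation (9) can be solved for the coupling. Define

$$
S_j(Q^2)=\frac{C_F}{2}\int_0^\infty\frac{dk^2}{k^2}\,a(k^2)\,z^j,\qquad S_{j+1}=\Big(1-\frac Dj\Big)S_j, \tag{10}
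$$

where the recursion follows from $Dz=z(1-z)$. These functions are analytic in the $Q^2$ plane cut along the negative axis. Hence $\lambda=S_1+S_3$, given on any interval, has a unique continuation to that plane. The recursion gives

$$
(D^2-3D+4)\,S_1=2\lambda. \tag{11}
$$

The function $G(v)=\frac2{\sqrt7}e^{-3v/2}\sin\frac{\sqrt7v}2$ satisfies $G''+3G'+4G=0$, with $G(0)=0$ and $G'(0)=1$. Evaluate Eq. (11) at $Q^2e^v$, multiply by $G(v)$, and integrate twice by parts over $v>0$. There are no terms from infinity, because $S_1/Q^2$ decreases and $0\le DS_1\le S_1$. This gives $S_1$, and its discontinuity, read from Eq. (10), gives the coupling:

$$
\boxed{\begin{aligned}
S_1(Q^2)&=\frac4{\sqrt7}\int_0^\infty dv\;e^{-3v/2}\sin\frac{\sqrt7\,v}2\;\lambda(Q^2e^v),\\
\alpha(k^2)&=\frac2{C_F}\,{\rm Im}\,S_1(-k^2+i0).
\end{aligned}} \tag{12}
$$

The boundary value is meant as a distribution. For integer $N$, Eq. (4) becomes

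$$
D\ln M_N^{\rm th}=-\lambda+S_N+S_{N+2}. \tag{13}
$$

*At most one coupling realizes duality at the elastic limit on a given interval. It is given by Eq. (12), and the elastic form factors then fix the evolution of every moment.*

We do not claim that the measured $E$ has the representation (9) exactly, and analytic continuation of data is unstable. For numerical purposes we therefore derive inequalities that use only spacelike input. Rewrite Eq. (9) as

$$
\frac{\lambda}{Q^2}=\frac{C_F}2\int_0^\infty\frac{dk^2}{k^4}\,a(k^2)f,\qquad f=(1-z)(1+z^2). \tag{14}
$$

Since $df/dz=-1+2z-3z^2<0$, the factor $f$ increases from 0 to 1 with $k^2/Q^2$. Suppose that the sum rule holds as $Q^2\to0$. Monotone convergence and the expansion of Eq. (1) then give

$$
\rho\equiv\int_0^\infty\frac{dk^2}{k^4}\,a(k^2)=\frac2{C_F}\left[\frac{r_E^2}3-\frac{\mu_p^2-1}{4m_p^2}\right]=6.18\ \mathrm{GeV}^{-2}, \tag{15}
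$$

for a charge radius $r_E=0.841$ fm and a magnetic moment $\mu_p=2.793$.

This integral limits the strength of the coupling at very low scales, while $\lambda$ requires a large total. A standard rearrangement argument makes the competition quantitative. Suppose $a\le\hat a$ everywhere. The step function $a_*=\hat a\,\theta(k^2-\kappa^2)$, with $\kappa^2=\hat a/\rho$, has the same $\rho$ as $a$. Moreover, $(a_*-a)(f-f|_{k^2=\kappa^2})\ge0$ for all $k^2$. Integrating with $dk^2/k^4$ shows that $a_*$ maximizes $\lambda$:

$$
\lambda(Q^2)\le\hat a\,\Phi\!\left(\frac{\rho Q^2}{\hat a}\right),\qquad
\Phi(w)=C_F\left[\ln(1+w)-\frac{w}{2(1+w)}-\frac{w^2}{4(1+w)^2}\right]. \tag{16}
$$

The right-hand side is a maximum over a class that grows with $\hat a$, so it increases with $\hat a$. *Equation (16) is thus a lower bound on $\sup a$. It is the best possible for given $\rho$ and $\lambda(Q^2)$, since $a_*$ attains it.*

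We take the form factors from Kelly [16]:

$$
G_E=\frac{1-0.24\tau}{1+10.98\tau+12.82\tau^2+21.97\tau^3},\qquad
\frac{G_M}{\mu_p}=\frac{1+0.12\tau}{1+10.97\tau+18.86\tau^2+6.55\tau^3}.
$$

They give $\lambda=2.356$ at $\tau=1/2$ ($Q^2=1.76\ \mathrm{GeV}^2$) and $\lambda=3.67$ at $\tau=2$ ($Q^2=7.04\ \mathrm{GeV}^2$). At the first point $\rho Q^2=10.88$, and Eq. (16) requires

$$
\sup_{k^2}\frac{\alpha(k^2)}\pi\ge0.96. \tag{17}
$$

The bound stays above 0.8 if $\lambda$ is lowered by 5% and $r_E$ is raised to 0.863 fm at the same time.

We can also locate this strength. Suppose that the coupling has perturbative size, $a\le0.3$, above $1\ \mathrm{GeV}^2$. That region then contributes at most $0.3\,\Phi(7.04)=0.58$ to Eq. (9) at $\tau=2$. Since $z+z^3\le2$, the integral of $a$ over $\ln k^2$ below $1\ \mathrm{GeV}^2$ is at least $(3.67-0.58)/C_F\simeq2.32$. By Eq. (15), the part below $0.1\ \mathrm{GeV}^2$ is at most 0.62. To this accuracy,

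$$
\int_{0.1\,\mathrm{GeV}^2}^{1\,\mathrm{GeV}^2}\frac{dk^2}{k^2}\,\frac{\alpha(k^2)}\pi\ge1.7. \tag{18}
$$

The mean of $\alpha/\pi$ over this decade therefore exceeds 0.7.

The hypothesis behind these results can be tested, because elastic input now predicts inelastic moments. As an illustration, we concentrate the coupling at one scale, $a=(n/C_F)\,k^2\delta(k^2-m^2)$. The two inputs of Eq. (17) fix $n=3.57$ and $m^2=0.433\ \mathrm{GeV}^2$. At $Q^2=0$ only the elastic peak survives, so $M_N(0)=1$. This starting point resembles the pointlike input of Ref. [17]. Integrating Eq. (4),

$$
\ln M_N^{\rm th}=-\frac n2\sum_{j=1}^{N-1}\left(\frac{z^j}j+\frac{z^{j+2}}{j+2}\right),\qquad z=\frac{Q^2}{Q^2+m^2}. \tag{19}
$$

| $Q^2$ (GeV²) | $M_2$ | $M_4$ | $M_6$ | $M_8$ | $M_\infty=E$ |
|---|---|---|---|---|---|
| 0.15 | 0.625 (0.652) | 0.582 (0.594) | 0.581 (0.592) | 0.581 (0.592) | 0.581 (0.592) |
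| 0.45 | 0.372 (0.379) | 0.261 (0.261) | 0.249 (0.251) | 0.247 (0.250) | 0.246 (0.249) |
| 0.85 | 0.258 (0.278) | 0.128 (0.122) | 0.108 (0.107) | 0.103 (0.104) | 0.100 (0.103) |
| 1.7 | 0.178 (0.219) | 0.056 (0.051) | 0.037 (0.034) | 0.030 (0.029) | 0.025 (0.026) |
| 4.3 | 0.126 (0.184) | 0.023 (0.023) | 0.010 (0.008) | 0.006 (0.005) | 0.002 (0.002) |

*Table 1. Equation (19), with the measured moments of Ref. [12] in parentheses. The quoted experimental uncertainty is below 5%.*

With no inelastic input, $M_4$ is reproduced within 10% while it falls by a factor of 26 and becomes about 90% inelastic. The agreement is only approximate. The higher moments are overestimated by up to about 25%, and the small inelastic part of $M_4$ at $0.85\ \mathrm{GeV}^2$ by 50%. The moment $M_2$ falls short at larger $Q^2$, as expected without sea quarks.

We now turn to what holds without Eq. (4) and without duality. Following Grunberg's method [14], define the observable

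$$
\bar a(N,Q^2)=-\frac{\partial_ND\ln M_N^{\rm exp}}{\partial_Ng_N}. \tag{20}
$$

It involves no PDFs and no renormalization scheme. If the data obey Eq. (4), it is a normalized average of $a(k^2)$ over $k^2\sim Q^2/N$. Its infrared limit is therefore $N\to\infty$.

Let $y_N=-\partial_N\ln M_N^{\rm exp}$. The mean of $\bar a$ over $\ell_1<\ell<\ell_2$ is

$$
\langle\bar a\rangle_N=\frac{y_N(Q_2^2)-y_N(Q_1^2)}{L\,\partial_Ng_N}.
$$

The elastic peak does not contribute to $\partial_NM_N^{\rm exp}$, and $x\ln(1/x)\le1/e$. Hence $0\le y_N\le x_\pi^{N-3}M_2^{\rm exp}/(eE)$ for $N\ge3$. Also, $\partial_Ng_N\ge C_F\psi'(N+1)\ge C_F/(N+1)$. It follows that

$$
|\langle\bar a\rangle_N|\le\frac{N+1}{e\,C_FL}\;\max_{Q^2=Q_1^2,\,Q_2^2}\ \frac{M_2^{\rm exp}}E\,x_\pi^{N-3}. \tag{21}
$$

*Averaged over any interval of $Q^2$, the observable charge vanishes exponentially in the infrared.* Only positivity, the elastic peak and the pion mass were used.

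Its mean between $N$ and $N'$, with weight $dg_N$, needs just four measured numbers:

$$
\langle\bar a\rangle_{NN'}=\frac1{L\,(g_{N'}-g_N)}\,\ln\frac{M_N(Q_2^2)\,M_{N'}(Q_1^2)}{M_N(Q_1^2)\,M_{N'}(Q_2^2)}. \tag{22}
$$

From the data in Table 1, with experimental and rounding errors added linearly,

$$
\begin{aligned}
\langle\bar a\rangle_{2,4}&=0.83\pm0.39&&(0.45<Q^2<0.85\ \mathrm{GeV}^2),\\
\langle\bar a\rangle_{4,8}&=1.19\pm0.45&&(1.7<Q^2<4.3\ \mathrm{GeV}^2).
\end{aligned}\tag{23}
$$

For theoretical moments, Eq. (22) is an average of $a$ with the positive weight $(z+z^3)(z^{N-1}-z^{N'-1})$. So if $|\ln R|\le\varepsilon$ at the four points, then

$$
\sup a\ge\langle\bar a\rangle_{NN'}-\frac{4\varepsilon}{L\,(g_{N'}-g_N)}.
$$

Equation (23) thus supports Eq. (17) without using either $N\to\infty$ or $Q^2\to0$.

In the ultraviolet, $N\gg1$ and $Q^2/N\gg\Lambda^2$, the charge can be computed. Up to terms that are independent of $N$ or suppressed by $1/N$, the leading-twist non-singlet moments satisfy [7]

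$$
D\ln M_N=C_F\int_0^1dx\,\frac{x^{N-1}-1}{1-x}\,\mathcal J\big((1-x)Q^2\big),\qquad C_F\mathcal J(\mu^2)=A+\frac{dB}{d\ln\mu^2}.
$$

Here $A$ is the cusp anomalous dimension and $B$ the jet coefficient. For three flavors and $h=\alpha_s^{\overline{\rm MS}}(\mu^2)/\pi$, the known expansions [18] are

$$
\begin{aligned}
A/C_F&=h+2.2826h^2+7.2448h^3+20.61h^4,\\
B/C_F&=-0.75h+2.5928h^2+26.821h^3,\\
dh/d\ln\mu^2&=-2.25h^2-4h^3-10.060h^4.
\end{aligned}
$$

They give $\mathcal J=h+3.970h^2-1.423h^3-173.6h^4$.

Equation (20) becomes $\bar a=\int_0^\infty du\,e^{-u}\mathcal J(uQ^2/N)$. With this weight, $\ln u$ has mean $-\gamma_E$, variance $\zeta_2$ and third central moment $-2\zeta_3$. We expand about $\mu^2=Q^2e^{-\gamma_E}/N$, with primes denoting $d/d\ln\mu^2$:

$$
\bar a=\mathcal J+\frac{\zeta_2}2\mathcal J''-\frac{\zeta_3}3\mathcal J'''+O(h^5)=h+3.970h^2+6.905h^3-10h^4+O(h^5). \tag{24}
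$$

The Bjorken charge is $a_{g_1}=h+3.5833h^2+20.215h^3+175.75h^4$ [19]. Eliminating $h$ gives

$$
\bar a=a_{g_1}+0.387\,a_{g_1}^2-16.08\,a_{g_1}^3-33.5\,a_{g_1}^4+O(a_{g_1}^5), \tag{25}
$$

with $a_{g_1}$ taken at the same $\mu^2$. This is the scheme-independent comparison of the two observables that Ref. [6] called for.

Lastly, we compare with non-perturbative couplings. Those considered in Ref. [6] (see Ref. [20]) are nonzero at the origin, as are $\alpha_{g_1}$ and the process-independent charge. By Eq. (8), none of them can realize duality for all moments when inserted in Eq. (4). This does not affect their use elsewhere. Nor does it conflict with the perturbative fixed point of Ref. [7], where there is no hadronic mass gap. Couplings that vanish like a power of $k^2$, proposed on other grounds [21], do meet the integrability condition.

The coupling found here belongs to the proton. Equation (4) conserves the $N=1$ moment, and for the proton the squared valence charges add up to the squared total charge [22]. For the neutron, $E$ rises from zero, so $\lambda<0$ at low $Q^2$ and Eq. (9) has no non-negative solution there.

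## 4. Conclusions

Extending duality from one resonance integral to all moments removes the PDFs and the assumed shape from the extraction of the coupling. Within LxR, even approximate duality excludes freezing. Duality at the elastic limit fixes the coupling uniquely, through Eq. (12). If it holds down to the real-photon point, $\alpha$ must reach a value close to $\pi$ or larger. The vanishing of the observable charge in the infrared, and its four-loop relation to $\alpha_{g_1}$, need no duality assumption.

The range $0.13\le\alpha_s/\pi\le0.18$ of Refs. [5,6] remains a valid parametrization of one window in $W^2$, for a given PDF set and separate TMCs. Our values include the elastic and target mass effects, so they are not a remeasurement of that parameter. Equations (6) and (8) show that it cannot be continued to zero momentum as the coupling that realizes duality, under either treatment of the target mass.

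We have not reconstructed the coupling point by point from data, and Table 1 supports the single-function hypothesis only at the level of tens of percent. Applying Eqs. (13) and (22) to moments that include the CLAS12 data [8] would test it more closely.
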